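\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[The Reid--Fukuda theorem by perturbation]
{The Reid--Fukuda base point free theorem by perturbation to a klt pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\xdiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
We give a short proof of the base point free theorem of Reid--Fukuda
type for proper dlt pairs. We show that a small change of the boundary
turns its hypotheses into those of the Kawamata--Shokurov theorem for
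klt pairs.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note gives a short proof of the theorem below. The statement goes
back to M.~Reid \cite[10.4]{R} and was established by O.~Fujino
\cite{Fj1}.

\begin{thm}[Base point free theorem of Reid--Fukuda type]\label{main}
Let $L$ be a nef Cartier divisor on a proper dlt pair $(X,\Delta)$, and
let $a$ be a positive integer. If $aL-(K_X+\Delta)$ is nef and log big
on $(X,\Delta)$, then $\Bs|mL|=\emptyset$ for all sufficiently large
integers $m$.
\end{thm}

Before \cite{Fj1}, S.~Fukuda had settled the case of a smooth variety
with a reduced simple normal crossing boundary \cite{Fk2}, the case
$\dim X\leq 3$ \cite{Fk3}, and the case where the components of
$\lfloor\Delta\rfloor$ are $\bQ$-Cartier \cite{Fk4}. The proof in
\cite{Fj1}, like those in \cite{Fk3, Fk4}, has two halves. First,
adjunction for dlt pairs, a vanishing theorem and induction on
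$\dim X$ remove the base points on $\lfloor\Delta\rfloor$. Then the
other base points are removed by \cite[Proposition 2]{Fk3}, which
requires going through the proof of the Kawamata--Shokurov theorem (the
X-method) again for a pair that is not klt. The later extensions to sub
lc pairs \cite[Section 5]{Fj2} and to Ambro's quasi-log schemes
\cite{A, Fj3, Fj4} also rest on adaptations of the X-method.

We show that the \emph{statement} of the klt theorem is enough.

\begin{thm}\label{perturb}
Under the hypotheses of Theorem \ref{main}, there is an effective
$\bQ$-divisor $\Delta'$ on $X$ such that $(X,\Delta')$ is klt and
$(a+1)L-(K_X+\Delta')$ is nef and big.
\end{thm}

The proof uses Kawamata--Viehweg vanishing on one log resolution and a
Stein factorization. It needs no non-vanishing theorem and no X-method.
Nor does it need the normality of the components of
$\lfloor\Delta\rfloor$, the different, or an induction over dlt pairs.
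We do not assume that $X$ is projective or $\bQ$-factorial.

Perturbations of this kind are familiar when the divisor at hand is
ample \cite[Proposition 2.43]{KM}, or when its augmented base locus is
assumed to contain no lc center (see, for example,
\cite[Section 3]{CJL}). Log bigness is a weaker condition. Our point is
that, for the divisor $(a+1)L-(K_X+\Delta)$, the vanishing theorem
forces the stronger one (see Remark \ref{bplus}). We have not seen this
in the literature. The two lemmas of Section \ref{prelim} are known in
substance, and we prove both.

\begin{notation}
(1) Varieties are irreducible and defined over $\mathbb C$. Our
terminology is that of \cite{KM}. In particular, the boundary $\Delta$
of a dlt pair is an effective $\bQ$-divisor with $K_X+\Delta$
$\bQ$-Cartier. We abbreviate simple normal crossing to snc.

(2) For a Cartier divisor $P$ on $Y$ and a subvariety $V\subset Y$, we
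write $H^i(V,P)$ for $H^i(V,\cO_Y(P)|_V)$.

(3) A statement holds \emph{for divisible $m$} if it holds for all
positive multiples $m$ of some positive integer.
\end{notation}

\section{Preliminaries}\label{prelim}

We fix the definitions, state the results that we quote, and prove two
lemmas.

\begin{defn}
An \emph{lc center} of an lc pair $(X,\Delta)$ is the center on $X$ of
a prime divisor over $X$ with discrepancy $-1$. A nef $\bQ$-Cartier
$\bQ$-divisor $D$ is \emph{nef and log big} on $(X,\Delta)$ if
$(D^{\dim W}\cdot W)>0$ whenever $W$ is $X$ or an lc center.
\end{defn}

\begin{defn}
Let $S$ be a reduced snc divisor on a smooth variety $Y$. A
\emph{stratum} of $S$ is an irreducible component of the intersection
of one or more components of $S$. The strata are smooth and finite in
number.
\end{defn}

\begin{rem}\label{standard}
We use the following standard facts.

(1) Let $B$ be a $\bQ$-divisor with coefficients $<1$ that shares no
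component with $S$, and let $\Supp(S+B)$ be snc. Then all discrepancies
of $(Y,S+B)$ are $\geq -1$, and the centers of the divisors with
discrepancy $-1$ are the strata of $S$ (see \cite[Section 2.3]{KM}).

(2) Let $M$ be a nef Cartier divisor on a smooth proper variety $V$
with $(M^{\dim V})>0$. For divisible $m$, the system $|mM|$ defines a
birational map onto its image. By Kodaira's lemma, any given prime
divisor lies in a member of $|mM|$ for divisible $m$. (Apply
\cite[2.60, 2.61]{KM} on a projective model of $V$.)

(3) A nef and log big divisor remains so when a nef divisor is added.
\end{rem}

The next theorem lists the three results that we quote. The proof in
\cite{Fj1} relies on all three as well.

\begin{thm}\label{quoted}
{\rm(1) (Szab\'o \cite{S}; \cite[Theorem 2.44]{KM})}
A dlt pair $(X,\Delta)$ has a resolution $f\colon Y\to X$ such that
$\Exc(f)$ is a divisor, $\Exc(f)\cup\Supp f^{-1}_*\Delta$ is snc, and
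every $f$-exceptional prime divisor has discrepancy $>-1$.

{\rm(2) (Kawamata--Viehweg; \cite[Theorem 2.64]{KM})}
Let $Y$ be smooth and proper, and let $B$ be a $\bQ$-divisor with snc
support and coefficients in $[0,1)$. If $P$ is Cartier and $P-(K_Y+B)$
is nef and big, then $H^i(Y,P)=0$ for $i>0$.

{\rm(3) (Kawamata--Shokurov; \cite[Theorem 3.3]{KM})}
Let $(X,\Delta')$ be a proper klt pair with $\Delta'\geq0$. If $L$ is
nef and Cartier and $bL-(K_X+\Delta')$ is nef and big for some $b>0$,
then $\Bs|mL|=\emptyset$ for all sufficiently large integers $m$.
\end{thm}

The vanishing in the first lemma is that of Reid and Fukuda \cite{Fk1}.
The proof is the usual induction.

\begin{lem}\label{extend}
Let $Y$ be smooth and proper. Let $S$ be a reduced divisor and $B$ a
$\bQ$-divisor with coefficients in $[0,1)$, with no common component
and with $\Supp(S+B)$ snc. Let $P$ be a Cartier divisor such that
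$P-(K_Y+S+B)$ is nef and log big on $(Y,S)$. Then $H^i(Y,P)=0$ for
$i>0$, and $H^0(Y,P)\to H^0(V,P)$ is surjective for every stratum $V$
of $S$.
\end{lem}

\begin{proof}
We use induction on $\dim Y$ and on the number of components of $S$.
The case $S=0$ is Theorem \ref{quoted}(2). If $S_1$ is a component of
$S$, the induction hypothesis applies to $P-S_1$ on $(Y,S-S_1+B)$ and
to $P|_{S_1}$ on $(S_1,(S-S_1+B)|_{S_1})$. So the sequence
$$
0\to\cO_Y(P-S_1)\to\cO_Y(P)\to\cO_{S_1}(P)\to0
$$
gives the vanishing and the surjectivity of $H^0(Y,P)\to H^0(S_1,P)$.
Given $V$, choose $S_1\supset V$. Then $H^0(S_1,P)\to H^0(V,P)$ is
surjective by induction.
\end{proof}

The second lemma is a form of Zariski's main theorem. It is a variant
of the folklore description of the augmented base locus that is proved
in \cite{BCL}.

\begin{lem}\label{stein}
Let $V$ be a normal proper variety, $W\subsetneq V$ a closed subvariety
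and $M$ a Cartier divisor on $V$. Suppose that, for divisible $m$,
\begin{enumerate}
\item[(i)] $W\not\subset\Bs|mM|$, and the map given by $|mM|$ is
generically finite on $W$;
\item[(ii)] $W$ is an irreducible component of an intersection of
members of $|mM|$.
\end{enumerate}
Then for each Cartier divisor $P$ on $V$ we have
$W\not\subset\Bs|mM+P|$ for divisible $m$.
\end{lem}

\begin{proof}
Replacing $M$ by a multiple, we may assume (i) and (ii) for $m=1$. The
normalized blow-up of the base ideal of $|M|$ is an isomorphism over
the generic point of $W$ and preserves spaces of sections. Passing to
it and taking the Stein factorization, we may assume that
$|M|=g^*|H|+F$. Here $g\colon V\to Z$ is a morphism with
$g_*\cO_V=\cO_Z$, the Cartier divisor $H$ is ample on $Z$, and the
fixed part $F$ does not contain $W$.

Let $x\in W$ be a general point and $\Gamma$ the fiber of $g$ through
$x$. As $x\notin F$, every member of $|M|$ through $x$ contains
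$\Gamma$. Hence $\Gamma\subset W$ near $x$ by (ii), and $x$ is isolated
in $\Gamma$ by (i). Since $\Gamma$ is connected, $\Gamma=\{x\}$. Thus
$g$ is finite, and therefore an isomorphism, over a neighborhood of
$g(x)$. By Serre's theorem, $g_*\cO_V(P)\otimes\cO_Z(mH)$ is globally
generated for $m\gg0$. So $|mg^*H+P|$ has a member that misses $x$, and
we add $mF$ to it.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{perturb}]
Take $f\colon Y\to X$ as in Theorem \ref{quoted}(1) and put
$S=f^{-1}_*\lfloor\Delta\rfloor$. If $S=0$, then $\Delta'=\Delta$ will
do, so let $S\neq0$. Rounding up the exceptional discrepancies, we
write
$$
K_Y+S+B=f^*(K_X+\Delta)+E,
$$
where $E$ is effective, integral and $f$-exceptional, and $S$ and $B$
are as in Lemma \ref{extend}. Since $S\cup\Exc(f)$ is snc, no stratum
of $S$ lies in $\Exc(f)$. Hence $f$ maps each stratum birationally onto
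an lc center of $(X,\Delta)$. So nef and log big divisors on
$(X,\Delta)$ pull back to nef and log big divisors on $(Y,S)$.

Put $D=aL-(K_X+\Delta)$. Fix an integer $r\geq a$ with $rD$ Cartier,
and set
$$
N=r(D+L),\qquad M=f^*N.
$$
Then $M$ is nef and log big on $(Y,S)$, and for every $m\geq1$ so is
\begin{equation}\label{adjoint}
mM+E-(K_Y+S+B)=f^*\bigl((mr+1)D+(mr-a)L\bigr).
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{Let $T$ be zero or a component of $S$, and let
$V$ be $Y$ or a stratum of $S-T$. Then
$H^0(Y,mM-T)\to H^0(V,mM-T)$ is surjective for $m\geq1$.}

By \eqref{adjoint}, Lemma \ref{extend} applies to $mM+E-T$ on
$(Y,S-T+B)$. We discard $E$ as in \cite{Fj1}. Let $e$ be the section of
$\cO_Y(E)$ that defines $E$. For $\sigma\in H^0(V,mM-T)$, the product
$\sigma\cdot e|_V$ extends to a section of $mM+E-T$ on $Y$. We have
$H^0(Y,mM+E)=e\cdot H^0(Y,mM)$ because $E$ is exceptional, and $T$ is
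not a component of $E$. So the extension equals $\tau e$ with
$\tau\in H^0(Y,mM-T)$. As $e|_V\neq0$, we get $\tau|_V=\sigma$.

\medskip\noindent
\textbf{Step 2.} \emph{If $W$ is a stratum of $S$, then
$W\not\subset\Bs|mM+S|$ for divisible $m$.}

Let $S_1,\dots,S_k$ be the components of $S$ that contain $W$. Let
$V_i$ be the component of $\bigcap_{j\neq i}S_j$ that contains $W$,
with $V_1=Y$ if $k=1$. The divisor $M|_W$ is big, and all sections of
$mM|_W$ extend to $Y$ by Step 1 with $T=0$. So condition (i) of Lemma
\ref{stein} holds both for $W\subset V_i$ and for $W\subset Y$.

We first apply Lemma \ref{stein} on $V_i$. There $W$ is a prime divisor
and $M|_{V_i}$ is big, so (ii) holds by Remark \ref{standard}(2).
Taking $P=-S_i|_{V_i}$, we obtain for divisible $m$ an element of
$H^0(V_i,mM-S_i)$ that does not vanish identically on $W$. It extends
to $Y$ by Step 1 with $T=S_i$. Thus there are effective divisors $R_i$
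with
$$
S_i+R_i\in|mM|,\qquad W\not\subset\Supp R_i\qquad(1\leq i\leq k).
$$
Near the generic point of $W$, these $k$ members of $|mM|$ meet exactly
in $W$. This is condition (ii) for $W\subset Y$. Lemma \ref{stein} on
$Y$, with $P=S$, now proves the claim.

\medskip\noindent
\textbf{Step 3.} \emph{Construction of $\Delta'$.}

By Step 2, we can fix $m\geq 1$ and a general $R\in|mM+S|$ that
contains no stratum of $S$. Write $R-S=mM+\xdiv_Y(h)$ with $h$ a
rational function. The Cartier divisor $G=mN+\xdiv_X(h)$ on $X$
satisfies
$$
f^*G=R-S,\qquad G=f_*R-\lfloor\Delta\rfloor.
$$
Put $\Delta'=\Delta+\varepsilon G$ with $\varepsilon$ rational and
$0<\varepsilon<1/(mr)$. Then $\Delta'$ is effective, $K_X+\Delta'$ is
$\bQ$-Cartier, and
$$
(a+1)L-(K_X+\Delta')\sim_{\bQ}(1-\varepsilon mr)(D+L)
$$
is nef and big. For every prime divisor $F$ over $X$ we have
$$
a(F,X,\Delta')=a(F,Y,S+B-E)+\varepsilon\ord_F(S-R).
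$$
By Remark \ref{standard}(1), the first term on the right is $\geq-1$.
If it equals $-1$, the center of $F$ on $Y$ is a stratum of $S$, and
then $\ord_FS>0=\ord_FR$. So for each $F$ we have $a(F,X,\Delta')>-1$
once $\varepsilon$ is small. To see that $(X,\Delta')$ is klt, it
suffices to check finitely many $F$ on one log resolution of $X$ and
$\Supp(\Delta+f_*R)$, which does not depend on $\varepsilon$. Hence
$(X,\Delta')$ is klt for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{quoted}(3), with $b=a+1$, to the pair $(X,\Delta')$
of Theorem \ref{perturb}.
\end{proof}

\begin{rem}\label{bplus}
Suppose that $X$ carries an ample Cartier divisor $A$. Taking $P=-f^*A$
at the end of Step 2 shows that the augmented base locus of
$(a+1)L-(K_X+\Delta)$ contains no lc center of $(X,\Delta)$.

This fails for arbitrary nef and log big divisors. Blow up
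$\mathbb P^2$ at the point where a line is tangent to a smooth conic,
and let $\Delta$ be the sum of their strict transforms. The pull-back
of a line is nef and log big on this snc pair. Its augmented base locus
is the exceptional curve, which passes through the zero-dimensional lc
center.
\end{rem}

\begin{thebibliography}{BCL}

\bibitem[A]{A}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math.
\textbf{240} (2003), 214--233.

\bibitem[BCL]{BCL}
S.~Boucksom, S.~Cacciola and A.~F.~Lopez, \emph{Augmented base loci and
restricted volumes on normal varieties}, Math. Z. \textbf{278} (2014),
979--985.

\bibitem[CJL]{CJL}
S.~R.~Choi, S.~Jang and D.-W.~Lee, \emph{Anticanonical divisor with
good asymptotic base loci}, arXiv:2411.04628.

\bibitem[Fj1]{Fj1}
O.~Fujino, \emph{Base point free theorem of Reid-Fukuda type},
J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 1--5; arXiv:math/9903041.

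\bibitem[Fj2]{Fj2}
O.~Fujino, \emph{Basepoint-free theorems: saturation, b-divisors, and
canonical bundle formula}, Algebra Number Theory \textbf{6} (2012),
797--823.

\bibitem[Fj3]{Fj3}
O.~Fujino, \emph{Basepoint-free theorem of Reid--Fukuda type for
quasi-log schemes}, Publ. Res. Inst. Math. Sci. \textbf{52} (2016),
63--81.

\bibitem[Fj4]{Fj4}
O.~Fujino, \emph{On quasi-log schemes}, J. Math. Soc. Japan
\textbf{75} (2023).

\bibitem[Fk1]{Fk1}
S.~Fukuda, \emph{A generalization of the Kawamata-Viehweg vanishing
theorem after Reid}, Comm. Algebra \textbf{24} (1996), 3265--3268.

\bibitem[Fk2]{Fk2}
S.~Fukuda, \emph{On base point free theorem}, Kodai Math. J.
\textbf{19} (1996), 191--199.

\bibitem[Fk3]{Fk3}
S.~Fukuda, \emph{A base point free theorem of Reid type},
J. Math. Sci. Univ. Tokyo \textbf{4} (1997), 621--625.

\bibitem[Fk4]{Fk4}
S.~Fukuda, \emph{A base point free theorem of Reid type, II},
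Proc. Japan Acad. Ser. A Math. Sci. \textbf{75} (1999), 32--34.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge
University Press, 1998.

\bibitem[R]{R}
M.~Reid, \emph{Commentary}, Section 10 of V.~V.~Shokurov,
\emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40}
(1993), 95--202.

\bibitem[S]{S}
E.~Szab\'o, \emph{Divisorial log terminal singularities},
J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\end{thebibliography}

\end{document}
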